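# General Inhomogeneous Magnetized Viscous Fluid Cosmological Models with a Regular Axis and Decaying Λ

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field equations of a cylindrically symmetric universe with a geodesic bulk viscous fluid, an axial magnetic field and a variable cosmological term are solved without separating variables and without a supplementary condition between the metric potentials. They reduce to one wave equation and two quadratures. For viscosity exponents $0\le m\le1$ and compactly supported initial inhomogeneities of arbitrary shape and amplitude, on a sufficiently large length scale, we prove that there are future complete models with a regular axis which obey the dominant energy condition and become isotropic. In them $\Lambda$ is positive and strictly decreasing, and it follows any law prescribed from a wide class. Two explicit families are given in which $\Lambda$ depends on time alone. In one of them the field equations determine its decay. All separable solutions are also found.

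## 1. Introduction

Exact inhomogeneous cosmologies allow one to ask whether an irregular early universe can become smooth. After the spherical models of Tolman and Bondi [1] came those of Szekeres and Szafron [2]. Their electromagnetic and viscous extensions are surveyed by Krasiński [3]. In cylindrical symmetry, Ruiz and Senovilla [4] studied the separable perfect fluid metrics, and Senovilla and Vera [5] found a non-separable dust solution with a regular axis.

The supernova data [6] point to a positive cosmological term, and decay laws such as that of Chen and Wu [7] have been postulated to account for its smallness. A constant positive $\Lambda$ is known to smooth the universe in many settings [8]. Friedrich [9] exploited the fact that only a finite conformal time is then left, so that a local existence theorem can give a global result. We borrow this idea below.

Dissipation in the cosmic fluid is commonly described by a bulk viscosity $\xi=\xi_0\rho^m$ [10]. A magnetic field adds an anisotropic stress. Exact magnetic deformations of stiff fluid Friedmann models were given by Alekseev and by Kastor and Traschen [11]. Mimoso and Crawford [12] showed that an anisotropic stress can balance anisotropic spatial curvature and keep the flow free of shear. Bittencourt, Salim and Santos [13] realized this with an averaged magnetic field in spherical symmetry.

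Extending the work of Singh, Mehta and Gupta [14], Pradhan, Srivastav and Jotania [15] combined cylindrical inhomogeneity, bulk viscosity, a magnetic field with variable permeability and a variable $\Lambda$. They assumed separable potentials and the relation $A\propto(B/C)^n$. They obtained three families, none of which becomes isotropic, and reported a decreasing $\Lambda$, which they illustrated for one choice of parameters. Later solutions for the same metric, such as those of Pradhan, Rai and Jotania [16] and, in Lyra geometry, of Ali and Rahaman [17], again use separability and a fixed ratio of shear to expansion. Lie group methods have supplied similarity solutions for related sources [18], including a string model which isotropizes but has negative permeability. To our knowledge the system has not been solved without an ansatz.

Here both assumptions of [15] are removed. Section 2 contains the field equations, and Section 3 reduces them to a wave equation. Section 3.1 constructs the solutions with a regular axis from free initial data and proves the main result, Theorem 1, on their isotropization and the decay of $\Lambda$. Section 3.2 gives explicit models in which $\Lambda$ is a function of time alone. Section 3.3 finds all separable solutions and locates the earlier ones among them. Section 4 contains the conclusions.

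## 2. The metric and field equations

The line element of [15] is

$$ds^2=A^2(dx^2-dt^2)+B^2dy^2+C^2dz^2=-d\tau^2+A^2\left(dx^2+b^2dy^2+c^2dz^2\right). \tag{1}$$

Here $A$ depends on time only, $d\tau=A\,dt$, and $b=B/A$, $c=C/A$ depend on $\tau$ and $x$. A dot denotes $\partial_\tau$ and a prime $\partial_x$. We put

$$h=\dot A/A,\qquad u=\dot b/b,\qquad v=\dot c/c,\qquad \mathcal Df=\ddot f+3h\dot f .$$

The flow $V=\partial_\tau$ is geodesic and irrotational. Its expansion and shear are given by $\theta=3h+u+v$ and $\sigma^2=\frac13(u^2-uv+v^2)$.

The only component of the electromagnetic field is $F_{12}$. The first set of Maxwell equations gives $F_{12}=F_{12}(x)$, and the second set defines an azimuthal current. As in [15], the permeability $\bar\mu$ may depend on $\tau$ and $x$. In the order $(x,y,z,\tau)$ the energy-momentum tensor [19] is

$$T^j_i=(\rho+\bar p)V_iV^j+\bar p\,\delta^j_i+\mathrm{diag}(\epsilon,\epsilon,-\epsilon,-\epsilon),\qquad \epsilon=\frac{F_{12}^2}{2\bar\mu A^2B^2}, \tag{2}$$

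with

$$\bar p=\gamma\rho-\xi\theta,\qquad \xi=\xi_0\rho^m,\qquad 0\le\gamma\le1,\quad 0\le m\le 1,\quad \xi_0>0. \tag{3}$$

We write $\Gamma=1+\gamma$, set $8\pi G=1$ and use $G_{ij}+\Lambda g_{ij}=T_{ij}$. A positive $\Lambda$ is then a positive vacuum energy, as in [6]. In Eqs. (26) and (27) of [15], $\Lambda$ enters with the opposite sign. The field equations are

$$\bar p+\epsilon-\Lambda=-2\dot h-3h^2-\frac{\mathcal Db}{b}-\frac{\mathcal Dc}{c}-uv+\frac{b'c'}{A^2bc}, \tag{4}$$

$$\bar p+\epsilon-\Lambda=-2\dot h-3h^2-\frac{\mathcal Dc}{c}+\frac{c''}{A^2c}, \tag{5}$$

$$\bar p-\epsilon-\Lambda=-2\dot h-3h^2-\frac{\mathcal Db}{b}+\frac{b''}{A^2b}, \tag{6}$$

$$\rho+\epsilon+\Lambda=3h^2+2h(u+v)+uv-\frac1{A^2}\left(\frac{b''}{b}+\frac{c''}{c}+\frac{b'c'}{bc}\right), \tag{7}$$

$$c\,\dot b'+b\,\dot c'=0. \tag{8}$$

The metric has a *regular axis* at $x=0$ if $y$ has period $2\pi$ and $b=xe^\beta$, where $\beta$ and $c>0$ are smooth and even in $x$, and $\beta(\tau,0)=0$.

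We call a smooth solution on $\tau\ge0$, $x\ge0$ *admissible* if

- it has a regular axis and a complete initial slice;
- $\rho$, $\rho+\bar p$, $\epsilon$ and $\bar\mu$ are positive;
- the expansion rates $h$, $h+u$, $h+v$ have a positive lower bound, and $u,v=O(A^{-2})$ uniformly in $x$.

Such a model becomes isotropic, since $\sigma/\theta=O(A^{-2})$. It obeys the dominant energy condition, since also $\rho-\bar p=(1-\gamma)\rho+\xi\theta>0$.

It is also causally geodesically complete to the future. The spatial metric increases with $\tau$, so $d^2\tau/ds^2\le0$ along a causal geodesic with affine parameter $s$. The spatial speed is at most $d\tau/ds$. Hence the geodesic and its tangent stay in a compact set on any finite interval of $s$.

## 3. Solution of the field equations

We introduce the variable

$$q=c'/b .$$

The difference of (4) and (5) is

$$\frac{\mathcal Db}{b}=-uv-\frac{bq'}{A^2c}. \tag{9}$$

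Given (7) and (9), Eqs. (5) and (6) are equivalent to

$$2\epsilon=-\frac{\mathcal Dc}{c}-uv+\frac1{A^2}\left(\frac{qb'}{c}-\frac{b''}{b}\right), \tag{10}$$

$$w\equiv\rho+\bar p=-2\dot h+2h(u+v)+2uv-\frac{2qb'}{A^2c}. \tag{11}$$

The equation of state (3) becomes

$$\Gamma\rho-\xi_0\theta\rho^m=w. \tag{12}$$

Thus (8) and (9) are the only differential equations for the metric. Once they are solved, (10) gives $\epsilon$, (11) and (12) give $\rho$, and (7) gives $\Lambda$. If $\epsilon>0$ we may take

$$F_{12}=\left(A^2b\sqrt{2\epsilon}\right)_{\tau=0},\qquad \bar\mu=\frac{F_{12}^2}{2\epsilon A^4b^2}. \tag{13}$$

The permeability is then smooth, positive and initially equal to one.

**Proposition 1.** *Equations (8) and (9) are equivalent to*

$$(c\dot b)'=-b^2\dot q,\qquad \partial_\tau(A^3c\dot b)=-Ab^2q'. \tag{14}$$

*For a metric with a regular axis they are equivalent to*

$$\partial_\tau(A^3b^2\dot q)=A\,(b^2q')',\qquad c\,\dot b=-\int_0^xb^2\dot q\,dx,\qquad c'=qb. \tag{15}$$

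*Proof.* We have $b^2\dot q=b\dot c'-c'\dot b$, so that $(c\dot b)'+b^2\dot q=c\dot b'+b\dot c'$. Also $\partial_\tau(A^3c\dot b)=A^3bc\,(\mathcal Db/b+uv)$. This proves (14).

Cross-differentiation of (14) gives the wave equation in (15). The integral formula follows because $c\dot b=0$ on the axis. Conversely, if (15) holds, then $\partial_\tau(A^3c\dot b)+Ab^2q'$ has zero $x$-derivative and vanishes on the axis. ∎

We consider three cases, according to how much separability is assumed.

### 3.1. Case (1): $B$ and $C$ unrestricted

Let $\beta_0$, $\beta_1$ and $c_0-1$ be any smooth even functions which vanish for $x\ge L$, with $c_0>0$ and $\beta_0(0)=\beta_1(0)=0$. At $t=\tau=0$ we prescribe

$$b=b_0\equiv xe^{\beta_0},\qquad c=c_0,\qquad \partial_t\beta=\beta_1. \tag{16}$$

Any regular data on a closed cylinder about the axis can be extended to data of this form. By (14), the initial values of $q$ and $q_t$ are $c_0'/b_0$ and $-(c_0b_0\beta_1)'/b_0^2$. Both are smooth and even.

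We regard even functions of $x$ as radial functions on an auxiliary $\mathbb R^3$ and measure $U=(q,q_t,\beta)$ in the Sobolev space $H^6\times H^5\times H^6$.

**Proposition 2.** *There are numbers $t_1\in(0,1]$ and $R$, depending only on $L$, $\min c_0$ and a bound for $\|U(0)\|$, with the following property. Let $A>0$ be any smooth non-decreasing function of time, and let $P$ be any smooth function of time with $P(0)=1$. As long as $t\le t_1$ and $|P-1|\le\frac14\min c_0$, Eqs. (15) and (16) have a unique smooth solution with a regular axis such that $b=x$ and $c=P$ for $x\ge L+t$. It satisfies $\|U\|\le R$ and $\frac12c_0\le c\le\frac32c_0$.*

*Proof.* For radial $f$ supported in a fixed ball put

$$\mathcal If=\frac1x\int_0^xr^2f(r)\,dr,\qquad \mathcal Kf=\int_x^\infty rf(r)\,dr .$$

Let $\zeta$ be a smooth cutoff equal to one for $x\le L+1$ and zero for $x\ge L+2$. We have $\mathcal If=\mathbf x\cdot\nabla\Delta^{-1}f$ and $\nabla\mathcal Kf=-\mathbf xf$. By elliptic regularity and the Poincaré inequality, $\zeta\mathcal I$ and $\mathcal K$ therefore map $H^k$ boundedly into $H^{k+1}$.

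Apart from the factor $\zeta$, the system (15) in conformal time is

$$q_{tt}+2Ah\,q_t-\Delta q=2\nabla\beta\cdot\nabla q-2\beta_tq_t, \tag{17}$$

$$\beta_t=-\zeta\,\frac{e^{-\beta}}{c}\,\mathcal I(e^{2\beta}q_t),\qquad c=P-\mathcal K(qe^\beta). \tag{18}$$

When the right side of (17) is set to zero,

$$\frac{d}{dt}\left(\|q_t\|^2_{H^5}+\|\nabla q\|_{H^5}^2\right)=-4Ah\,\|q_t\|_{H^5}^2\le0 .$$

Over times at most one, the linear propagator on $H^6\times H^5$ is thus bounded by an absolute constant, however large $Ah$ may be. It propagates supports with unit speed.

Consider the continuous radial curves $U(t)$ for which $q$ and $q_t$ are supported in $x\le L+t$, $\beta$ is supported in $x\le L+2$, and

$$\|U\|\le R,\qquad \|q-q(0)\|_{H^5}+\|\beta-\beta_0\|_{H^5}\le\delta .$$

We take $R$ to be a large multiple of the bound for $\|U(0)\|$, and then $\delta$ so small that $|c-c_0|\le\frac12\min c_0$. Since $H^5$ and $H^6$ are algebras, the right side of (17) and the expression for $\beta_t$ are bounded and Lipschitz on this set, with values in $H^5$ and $H^6$ respectively.

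For small $t_1$, Duhamel's formula therefore defines a contraction of the set into itself. None of the constants depends on $A$ or $P$. The Moser inequalities [20] bound the higher Sobolev norms of the right sides linearly in those of $U$, so the fixed point is smooth on the same interval. The Lipschitz estimate also gives uniqueness.

It remains to remove $\zeta$. It equals one on the support of $q$, so the wave equation in (15) holds everywhere. Hence $A^3\int_0^\infty b^2\dot q\,dx$ is constant, and it vanishes initially. It follows that $\mathcal I(e^{2\beta}q_t)=0$ for $x\ge L+t$, and the cutoff has no effect. Finally $\mathcal If$ vanishes at $x=0$, so $\beta(t,0)=0$. ∎

The solution thus contains two free functions of time and three free functions of $x$. We now use the functions of time to control $\Lambda$ and $\epsilon$.

Let $\lambda(\tau)$ be any smooth function such that, for some $\kappa>0$ and $h_*>0$,

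$$\lim_{\tau\to\infty}\lambda=\lambda_\infty=3h_*^2,\qquad \kappa e^{-2h_*\tau}\le-\dot\lambda\le\kappa^{-1}. \tag{19}$$

Examples, with $\lambda_1>0$, are $\lambda_\infty+\lambda_1(1+\tau)^{-k}$ for any $k>0$ and $\lambda_\infty+\lambda_1e^{-k\tau}$ for $0<k\le2h_*$. The flat Friedmann model with this cosmological term obeys

$$3h^2=\rho_0+\lambda,\qquad \dot\rho_0=-3hw_0-\dot\lambda,\qquad w_0=\Gamma\rho_0-3\xi_0\rho_0^mh, \tag{20}$$

where $h=\dot a/a>0$ and $a(0)=1$. We choose $\rho_0(0)>0$ so that $w_0(0)>0$. This is always possible if $m<\frac12$, and it is possible for every $m$ if $\xi_0$ is small enough.

**Lemma.** *The solution of (20) exists for all $\tau\ge0$. It satisfies $h_*<h\le h(0)$ and $w_0=-2\dot h\ge\kappa_1a^{-2}$ for some $\kappa_1>0$. Both $w_0$ and $\dot w_0$ are bounded.*

*Proof.* Differentiating the first equation gives $\dot h=-w_0/2$. While $\rho_0$ and $w_0$ are positive, we therefore have $h_*<h\le h(0)$ and $\rho_0<3h(0)^2$. The quantity

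$$D=\Gamma-3m\xi_0\rho_0^{m-1}h=\Gamma(1-m)+mw_0/\rho_0$$

lies between $d$ and $\Gamma$. Here $d=\Gamma(1-m)$ if $m<1$, and $d=\Gamma-3\xi_0h(0)>0$ if $m=1$. Since $a^{-2}\le e^{-2h_*\tau}$,

$$\dot w_0=-D\,(3hw_0+\dot\lambda)+\tfrac32\xi_0\rho_0^mw_0\ \ge\ -3\Gamma h(0)\,w_0+d\kappa a^{-2}.$$

Hence $a^2w_0\ge\kappa_1\equiv\min\{w_0(0),\,d\kappa/(3\Gamma h(0))\}$. Also $\rho_0\ge w_0/\Gamma$. Neither quantity can reach zero or infinity in finite time. The displayed formula shows that $\dot w_0$ is bounded. ∎

**Theorem 1.** *Let $\lambda$ and $a$ be as above. Let $\beta_0,c_0$ be arbitrary data as in (16), and let $u_0$ be any function of the same kind as $\beta_1$. For every sufficiently large $\ell$ there is an admissible solution with $A=\ell a$ and initial values $b=b_0$, $c=c_0$, $u=\ell^{-2}u_0$. Its cosmological term satisfies*

$$|\Lambda-\lambda|+|\dot\Lambda-\dot\lambda|\le MA^{-2}, \tag{21}$$

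*with $M$ independent of $\tau$, $x$ and $\ell$. Along every flow line, $\Lambda$ is positive and decreases strictly to $\lambda_\infty$.*

*Proof.* *Step 1: existence.* Since $\dot A\ge h_*A$,

$$\int_0^\tau A\,d\tau\le\frac{A}{h_*},\qquad \int_0^\infty\frac{d\tau}{A}\le\frac1{\ell h_*}. \tag{22}$$

Let $N>0$ be a constant, to be fixed independently of $\ell$. Define $P$ by $\mathcal DP=-NA^{-2}$, $P(0)=1$ and $\dot P(0)=0$. Then $|\dot P|\le N/(h_*A^2)$ and $|P-1|\le N/(2h_*^2\ell^2)$.

We apply Proposition 2 with $\beta_1=u_0/\ell$. The numbers $t_1$ and $R$ can be chosen independently of $N$ and of $\ell\ge1$. For large $\ell$ the total conformal time in (22) is less than $t_1$, and $P$ stays in the required range. The solution therefore exists for all $\tau\ge0$.

*Step 2: decay.* Write $f\in\mathcal S$ if $|f|+|\dot f|\le MA^{-2}$ everywhere, with $M$ independent of $\ell$. Equation (17) reads

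$$\partial_\tau(A^3\dot q)=A\left(\Delta q+2\nabla\beta\cdot\nabla q-2\beta_tq_t\right),$$

and the bracket is bounded in $H^4$. Initially $A^3\dot q=O(\ell)$. By (22) and the boundedness of $h$, both $\dot q$ and $\ddot q$ are $O(A^{-2})$ in $H^4$.

The first equation of (18) now shows that $u=\dot\beta$ is $O(A^{-2})$ in $H^5$. The second then gives $\dot c=O(A^{-2})$. One more differentiation of each gives $\dot u=O(A^{-2})$ and then $\ddot c=O(A^{-2})$. Thus $u,v\in\mathcal S$.

By (9) and (15),

$$\mathcal D(qb)=\frac1{A^2}\left[\frac{(b^2q')'}{b}-\frac{b^2qq'}{c}\right]-qb\,uv .$$

Since $c=P-\int_x^\infty qb\,dx$, Eq. (10) becomes

$$2\epsilon=\frac1{A^2}\left(\frac Nc+E\right)-uv-\frac1c\int_x^\infty qb\,uv\,dx, \tag{23}$$

where

$$E=\frac{qb'}{c}-\frac{b''}{b}+\frac1c\int_x^\infty\left[\frac{(b^2q')'}{b}-\frac{b^2qq'}{c}\right]dx .$$

Nothing here is singular on the axis, because

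$$b''/b=\Delta\beta+|\nabla\beta|^2,\qquad (b^2q')'/b=b\,(\Delta q+2\nabla\beta\cdot\nabla q).$$

As $H^4\subset C^2$, the functions $1/c$, $E$, $qb'/c$, $b''/b$ and $c''/c=(qb)'/c$ are bounded, and so are their $\tau$-derivatives. Equations (23), (11) and (7) now give

$$\epsilon,\qquad \theta-3h,\qquad w-w_0,\qquad \rho+\Lambda-3h^2\quad\in\ \mathcal S. \tag{24}$$

*Step 3: positivity.* Proposition 2 bounds $|E|$ by a constant $E_0$ independent of $N$ and $\ell$. Fix $N=\frac32(E_0+2)\max c_0$. The last two terms of (23) are $O(A^{-4})$, so $2A^2\epsilon\ge1$ for large $\ell$.

By the Lemma and (24), $w\ge(\kappa_1-M\ell^{-2})a^{-2}>0$ for large $\ell$. Likewise all three expansion rates exceed $h_*/2$.

If $m<1$, the left side of (12) vanishes at $\rho=(\xi_0\theta/\Gamma)^{1/(1-m)}$. Beyond this point it increases with slope at least $\Gamma(1-m)$. If $m=1$, it equals $(\Gamma-\xi_0\theta)\rho$, and $\Gamma-\xi_0\theta\ge d/2$ for large $\ell$. In both cases (12) has a unique positive root $\rho=\mathcal R(w,\theta)$. The function $\mathcal R$ is smooth on a fixed compact rectangle containing all values of $(w,\theta)$ and $(w_0,3h)$. The solution is therefore admissible.

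*Step 4: the cosmological term.* We have $\rho_0=\mathcal R(w_0,3h)$, and $\dot w_0$ and $\dot h$ are bounded. The mean value theorem, applied to $\mathcal R$ and its gradient, gives $\rho-\rho_0\in\mathcal S$. Hence

$$\Lambda-\lambda=(\rho+\Lambda-3h^2)-(\rho-\rho_0)\in\mathcal S,$$

which is (21). By (19),

$$|\dot\Lambda-\dot\lambda|\le\frac{M}{\kappa\ell^2}\,|\dot\lambda| . \tag{25}$$

For $\ell^2>M/\kappa$ this gives $\dot\Lambda<0$. Since $\Lambda\to\lambda_\infty$, it also gives $\Lambda>\lambda_\infty>0$. ∎

**Some Physical Aspects of the Models**

The constant $\ell$ is the initial proper length scale of the inhomogeneity. The amplitudes of $\beta_0$ and $c_0-1$ are not assumed small. Integration of (25) gives, uniformly in space and time,

$$\Lambda-\lambda_\infty=(\lambda-\lambda_\infty)\left[1+O(\ell^{-2})\right].$$

The field equations therefore do not prefer any one of the decay laws (19).

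The shear, the spatial curvature and the magnetic energy all decay at least as fast as $A^{-2}$. The functions $b$ and $c$ converge to limits within $O(\ell^{-2})$ of their initial profiles. The inhomogeneity is thus frozen into the conformal geometry while its local effects die out.

### 3.2. Case (2): $B$ separable, with a regular axis

If $b$ is a product of a function of $x$ and a function of $\tau$, the condition $b'(\tau,0)=1$ forces $\dot b=0$. By (14), $q$ is then constant. All such solutions are therefore

$$b=b(x),\qquad c=P(\tau)+q\int b\,dx, \tag{26}$$

with $A$, $P$ and $b$ arbitrary. When $b''/b$ is constant, the metric has the form of the Szekeres class II [2]. The dust solution of [5] is a member with $A=1$ and $b=x$.

In Theorem 1, $\Lambda$ may retain a weak dependence on $x$. Within (26) we can remove this dependence exactly, for both viscosity laws treated in [15].

#### 3.2.1. Model I: $(\xi=\xi_0)$

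This model uses the balance between stress and curvature of [12, 13]. Let $n=(1+5\gamma)/(1+\gamma)$, and let $c(x)$ solve $c''=c^{-n}$ with $c(0)=1$ and $c'(0)=0$. Consider

$$ds^2=-d\tau^2+A^2\left(dx^2+c'^2dy^2+c^2dz^2\right). \tag{27}$$

**Theorem 2.** *Let $m=0$, let $\lambda(\tau)$ be arbitrary, and let $A=\ell a$, where $a$ solves (20). Then (27) solves the field equations with*

$$\Lambda=\lambda(\tau),\qquad \rho=\rho_0-2\psi,\qquad \epsilon=(1+3\gamma)\psi,\qquad \psi=\frac1{\Gamma A^2c^{\,n+1}}. \tag{28}$$

*Under the hypotheses of the Lemma it is admissible whenever $\ell^2>2/\kappa_1$.*

*Proof.* Since $0<c''\le1$, the function $c$ exists for all $x$. It is even and at least one. The function $b=c'$ is odd and positive for $x>0$, and $b'(0)=1$. So the axis is regular, and the metric has the form (26) with $q=1$ and $u=v=0$.

We have $qb'/c=c''/c=c^{-n-1}$ and $b''/b=-nc^{-n-1}$. Equation (10) gives $2\epsilon=(1+n)\Gamma\psi=2(1+3\gamma)\psi$. Equation (11) gives $w=w_0-2\Gamma\psi$, so $\rho=\rho_0-2\psi$ by (12). Finally (7) gives

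$$\rho+\epsilon+\Lambda=3h^2-(2-n)\Gamma\psi=3h^2-(1-3\gamma)\psi .$$

The terms in $\psi$ cancel, leaving $\Lambda=3h^2-\rho_0=\lambda$. Admissibility follows from $w\ge(\kappa_1-2\ell^{-2})a^{-2}$ and $\Gamma\rho=w+3\xi_0h$. ∎

For $\gamma=1$ we have $c=\sqrt{1+x^2}$. With the origin of $\tau$ moved to the big bang, an elementary example is

$$ds^2=-d\tau^2+\ell^2\sinh^2(\eta\tau)\left[dx^2+\frac{x^2\,dy^2}{1+x^2}+(1+x^2)\,dz^2\right], \tag{29}$$

for which

$$\epsilon=\frac{2}{A^2(1+x^2)^2},\qquad \rho=\frac{\eta^2\ell^2-(1+x^2)^{-2}}{A^2}+\frac32\xi_0\eta\coth\eta\tau,$$

$$\Lambda=3\eta^2+\frac{2\eta^2}{\sinh^2\eta\tau}-\frac32\xi_0\eta\coth\eta\tau .$$

If $\eta\ell>1$ and $\xi_0<2\eta$, the dominant energy condition holds for all $\tau>0$, and $\Lambda$ decreases strictly from $+\infty$ to $3\eta^2-\frac32\xi_0\eta>0$.

#### 3.2.2. Model II: $(\xi=\xi_0\rho)$

We now take the non-separable metric

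$$ds^2=-d\tau^2+A^2\left[dx^2+\sinh^2x\,dy^2+\big(P(\tau)+\cosh x\big)^2dz^2\right],\qquad \dot P\ne0. \tag{30}$$

Put $e=-\frac12(\mathcal DP+PA^{-2})$. Equations (10), (7) and (6) give $\epsilon=e/c$ and

$$\rho+\Lambda=3h^2-\frac3{A^2}+\frac{2h\dot P+2PA^{-2}-e}{c},\qquad \bar p-\Lambda=-2\dot h-3h^2+\frac1{A^2}+\frac ec .$$

The expansion is $\theta=3h+\dot P/c$.

Suppose that $\Lambda=\Lambda(\tau)$. Then $\bar p=(\gamma-\xi_0\theta)\rho$ is a polynomial identity of degree two in $1/c$. Its quadratic term makes $\rho$ independent of $x$. With $\omega=\Gamma/\xi_0$, the three coefficients give

$$e=2h\dot P+2PA^{-2},\qquad e=-\xi\dot P,\qquad -2\dot h-2A^{-2}=\xi(\omega-3h).$$

Let $g=h+\xi/2$. With the definition of $e$, the first two relations are equivalent to

$$A^2g\dot P=-P,\qquad \ddot P=(g-3h+2\xi)\dot P .$$

Differentiating the former shows that, for $g\ne0$, the latter may be replaced by $\dot g=-A^{-2}-\frac52\xi g$. The field equations therefore reduce to the closed system

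$$\dot A=hA,\qquad \dot h=-\frac1{A^2}-\frac12\xi(\omega-3h),\qquad \dot\xi=\xi\left(\omega-8h-\frac52\xi\right), \tag{31}$$

together with

$$P=P_0\exp\left(-\int_0^\tau\frac{d\tau}{A^2g}\right),\qquad \rho=\frac\xi{\xi_0},\qquad \epsilon=\frac{\xi P}{A^2gc},\qquad \Lambda=3h^2-\frac3{A^2}-\rho . \tag{32}$$

No free function remains.

**Theorem 3.** *Let $P_0>0$ and $h(0)=\omega/8+\delta$, where $0<\delta<\omega/56$. Suppose that $0<\xi(0)<3\delta^2/\omega$ and $A(0)^2>16/(\omega\delta)$. Then the model (30)–(32) is admissible, and $h$ tends to a limit $h_\infty\in(\omega/8,\omega/7)$. The function $\Lambda(\tau)$ decreases strictly, and for some $\Lambda_1>0$*

$$\Lambda-3h_\infty^2\sim\Lambda_1A^{-\nu},\qquad \nu=8-\frac{1+\gamma}{\xi_0h_\infty}\in(0,1). \tag{33}$$

*Proof.* The last equation of (31) keeps $\xi$ positive. As long as $h>\omega/8+\delta/2$, the function $h$ decreases and $\dot\xi\le-4\delta\xi$. On this interval

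$$h(0)-h\le\int\frac{d\tau}{A^2}+\frac{5\omega}{16}\int\xi\,d\tau\le\frac4{\omega A(0)^2}+\frac{5\omega\xi(0)}{64\delta}<\frac{\delta}{4}+\frac{15\delta}{64}<\frac\delta2 .$$

So the inequality $h>\omega/8+\delta/2$ persists and the solution is global. Both $\xi$ and $h-h_\infty$ decay exponentially.

By (32), $P$ and $\epsilon$ are positive. So is $\rho+\bar p=\xi(\omega-3h)+\epsilon$. Moreover $u=0$ and $|v|\le1/(A^2g)<\delta/2$. Hence the model is admissible.

With $r=h/\omega$, Eqs. (31) and (32) give

$$\dot\Lambda=-\omega\rho\left[1-8r+3\Gamma r(1-3r)-\frac{5\xi}{2\omega}\right]. \tag{34}$$

Here $\frac18<r<\frac17$ and $\xi/\omega<10^{-3}$. The bracket therefore exceeds $-\frac17+\frac{15}{64}-\frac1{400}>0$.

Finally, $\partial_\tau\ln(\xi A^\nu)=\omega(1-h/h_\infty)-\frac52\xi$ is integrable, so $\rho A^\nu$ has a positive limit. Integrating (34) from $\tau$ to infinity gives (33). ∎

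**Some Physical Aspects of the Models**

In both models the magnetic energy is greatest on the axis and tends to zero far from it. Model I is free of shear, and the fluid density is lowest where the field is strongest. Model II has a uniform fluid density and an inhomogeneous shear, which dies out. Far from the axis it approaches an open Friedmann universe. Its decay law (33) follows from the requirement that $\Lambda$ be independent of $x$, and it holds for an open set of initial values of (31).

### 3.3. Case (3): $B$ and $C$ separable

No axis is assumed in this case.

**Theorem 4.** *Let $B$ and $C$ each be a product of a function of $x$ and a function of time. If $u\equiv0$, the solution has the form (26). On a time interval where $u\ne0$, either it is of Bianchi type I or*

$$b=\phi(x)^{-\alpha}f(\tau),\qquad c=\phi(x)f(\tau)^\alpha, \tag{35}$$

*where $\alpha$ is constant, $A$ is arbitrary, and $s=\phi'/\phi$ and $u=\dot f/f$ satisfy*

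$$s'+(1+\alpha)s^2=K,\qquad \dot u+3hu+(1+\alpha)u^2=-KA^{-2} \tag{36}$$

*for a constant $K$. Conversely, (35) and (36) solve (8) and (9), with $\epsilon=\alpha s'/A^2$.*

*Proof.* The first statement follows from (14). For separable potentials, (8) reads $u\,b'/b+v\,c'/c=0$. Let $u\neq0$. If $c'\equiv0$, then $b'\equiv0$ and the metric is of Bianchi type I.

Otherwise, evaluation at a point where $c'\neq0$ gives $v=\alpha u$ with $\alpha$ constant. Hence $b'/b=-\alpha c'/c$, which is (35) after rescaling $y$ and $z$. Equation (9) then separates into (36). Substitution in (10) gives $\epsilon$. ∎

For $\alpha=-1$, Eqs. (36) are solved by quadratures. For $\alpha\ne-1$ they are linear in $Z=\phi^{1+\alpha}$ and $W=f^{1+\alpha}$:

$$Z''=(1+\alpha)KZ,\qquad \mathcal DW+(1+\alpha)KA^{-2}W=0 .$$

The supplementary condition of [15] is $h=n(1-\alpha)u$, with $n$ the constant of that paper. The metrics of [16] correspond to $\alpha=-1$, and those of [17] also have $u/h$ constant. Their failure to isotropize thus comes from the supplementary condition, which fixes $\sigma/\theta$. By Section 3.2, none of the metrics (35) with $u\neq0$ has a regular axis.

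By (6), (7) and (36), the $x$-dependent parts of $\bar p-\Lambda$ and $\rho+\Lambda$ are $\alpha^2s^2/A^2$ and $\alpha(2-\alpha)s^2/A^2$. Put $\tilde\gamma=\gamma$ for $m=0$ and $\tilde\gamma=\gamma-\xi_0\theta$ for $m=1$. Then

$$(1+\tilde\gamma)\Lambda'=\alpha\left[2\tilde\gamma-(1+\tilde\gamma)\alpha\right]\frac{(s^2)'}{A^2}. \tag{37}$$

In the presence of a magnetic field, $\Lambda$ can therefore be a function of time alone only if $\alpha=2\tilde\gamma/(1+\tilde\gamma)$. For $m=1$ this requires a constant $\theta$. The models plotted in [15], with $\alpha=3/2$ and $\gamma=1/2$, do not satisfy this condition.

## 4. Conclusions

The magnetized viscous fluid equations of [15] reduce to a wave equation for $C'/B$ and two quadratures. This replaces finite-parameter families by solutions with three free functions of $x$ and two of time. For every $0\le\gamma\le1$ and $0\le m\le1$, with $w_0(0)>0$ and a sufficiently large length scale, we have obtained models with a regular axis which are future complete, obey the dominant energy condition and become isotropic. In these models $\Lambda$ is proved to decrease strictly to a positive limit.

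Every law (19) can be realized, so a decay law obtained from a supplementary condition reflects that condition and is not a prediction of the field equations. In Models I and II, $\Lambda$ depends on time alone, and in Model II this requirement determines its evolution.

Some limitations remain. As in [15], the permeability is variable and the viscosity is of first-order type. Theorem 1 does not give a global result for inhomogeneities of short wavelength. We have also not classified the non-separable solutions with $\Lambda=\Lambda(\tau)$ or with constant $\bar\mu$. The system (15) is a natural starting point for these questions.
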